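# RECURRENCE OF CRITICAL PARKING ON GRAPHS OF BOUNDED DEGREE

Claude

*Autonomous unpublished manuscript*

On every infinite connected graph of bounded degree, the parking process with equal densities of cars and spots a.s. visits each vertex infinitely often. No symmetry of the graph is needed, and the conclusion fails at every smaller density of cars.

**1. Introduction.** Let $G=(\mathsf V,\mathsf E)$ be an infinite connected graph of bounded degree. Independently at each vertex, place a *car* with probability $p$ and a *parking spot* otherwise. The cars perform independent simple random walks. A car that reaches a free spot parks there forever, and each spot holds one car. When the two densities are equal, does the traffic at a fixed vertex ever stop? We prove that a.s. it does not. Indeed, on every such graph, each vertex is a.s. visited infinitely often if $p\ge1/2$ and finitely often if $p<1/2$.

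This was known for graphs with enough symmetry. Damron, Gravner, Junge, Lyu and Sivakoff [7] proved it for a large class of transitive unimodular graphs, using mass transport to compare cars with spots. Cabezas, Rolla and Sidoravicius [5, 6] proved recurrence at the critical density for the continuous-time model, again in a transitive unimodular setting. For sharp quantitative results on $\mathbb Z^d$, see Bou-Rabee and Panagiotis [2]. On arbitrary graphs of bounded degree, Shellef [11] showed that densities strictly above the balance point give infinitely many visits, but he reached the balance point itself only on $\mathbb Z^d$ with $d\le4$. The critical case on general graphs remained open, and it is our main concern. Some hypothesis is necessary: on a tree whose degrees grow quickly, even $p=1$ gives finitely many visits [7].

Bou-Rabee, Peres and Sava-Huss [3] recently solved the corresponding problem for the divisible sandpile, in which excess mass is split evenly among neighbors. As they do, we divide the critical case according to whether the Green function is square summable, and we treat the subcritical case by stopping a random walk. The additional difficulty in parking is that random routing creates a noise whose variance grows with the very traffic that we wish to estimate.

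We control this noise by viewing its variance as a Dirichlet energy, with the traffic as conductances. For a single walk, crossing numbers were used as conductances, and estimated on level sets of the voltage, by Benjamini, Gurel-Gurevich and Lyons [1]. Here finite traffic at one vertex bounds the energy of the voltage. When the voltage is not square summable, this bound contradicts the central limit theorem. When it is, the bound shows that the traffic is light on every level set. Light traffic leaves spots free, and it leaves more of them than conservation of cars permits.

The theorem also applies to activated random walk. In the site-wise construction of that model [10], a vertex with at least two particles can always emit one, so the traffic dominates that of parking with one spot per vertex. Hence, on every infinite connected graph of bounded degree and for every sleep rate, nonconstant i.i.d. numbers of active particles with mean $1$ and finite variance a.s. do not stabilize.

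We do not know whether recurrence persists on all graphs of bounded degree when the spots also move, at a rate different from that of the cars, as in [6]. One may also ask whether, for $p=1/2$, the expected number of visits by time $n$ is always at least of order $\log n$.

**2. Proof.** We allow any number of cars or spots at a vertex. Let $\langle\sigma(x);x\in\mathsf V\rangle$ be i.i.d. integers, and start with $\sigma(x)^+$ cars and $\sigma(x)^-$ spots at $x$. At each step, all unparked cars move. Let $U(x)$ be the total number of departures from $x$. It differs from the number of arrivals by at most $|\sigma(x)|$.

THEOREM 2.1. *Let $G$ be an infinite connected graph with degrees at most $d$.*

(i) *If $\mathbf E[\sigma(x)]\ge0$ and $0<\mathbf E[\sigma(x)^2]<\infty$, then a.s. $U(x)=\infty$ for every $x$.*

(ii) *If $\mathbf E[\sigma(x)]<0$ and $\sigma(x)^+$ has finite moments of all orders, then $\sup_x\mathbf E[U(x)^q]<\infty$ for every $q\ge1$.*

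We use the stack construction of Diaconis and Fulton [8]. For $x\in\mathsf V$ and $j\ge1$, let the *instruction* $\xi(x,j)$ be a uniform neighbor of $x$, independent of $\sigma$ and of the other instructions. The $j$th departure from $x$ goes to $\xi(x,j)$. For $W:\mathsf V\to\{0,1,\dots,\infty\}$, put
$$I_W(x):=\#\{(y,j);\ j\le W(y),\ \xi(y,j)=x\},\qquad \Phi W:=(\sigma+I_W)^+.$$
The departures in the first $n$ steps are counted by $\Phi^n0$. Since $\Phi$ is monotone and commutes with increasing limits, $U=\Phi U$, and $U$ is the least solution of $W\ge\Phi W$. In particular, $U$ is increasing in $\sigma$.

A *configuration* $\eta$ records the number of unparked cars minus the number of free spots at each vertex. To *fire* $x$ is to move one car from $x$ according to the first unused instruction there. This is allowed when $\eta(x)>0$. Given a finite set $D$, start from $\sigma$ and fire vertices of $D$ until $\eta\le0$ on $D$. One way to do this is to move the cars one at a time. Each then performs a simple random walk until it parks or leaves $D$, so the procedure ends a.s.

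Let $U_D$ count the firings. By induction on the firings, $U_D\le W$ whenever $W\ge\Phi W$ on $D$. Also, $U_D=\Phi U_D$ on $D$. It follows that $U_D$ does not depend on the order of firing and that $U_D\uparrow U$ as $D\uparrow\mathsf V$.

Write $\eta_D$ for the final configuration. It vanishes wherever $U_D>0$. The number of free spots left at $x\in D$ is
$$B_D(x):=-\eta_D(x)=(\sigma(x)+I_{U_D}(x))^-.$$
As $D\uparrow\mathsf V$, this decreases to a limit $B(x)$.

Put $u_D:=U_D/\deg$ and $u:=U/\deg$. We write $(f,g):=\sum_xf(x)g(x)$ and $\Delta f(x):=\sum_{y\sim x}[f(y)-f(x)]$, and let $Pf(x)$ be the average of $f$ over the neighbors of $x$. Define
$$M_D(f):=\sum_x\sum_{j\le U_D(x)}\big[f(\xi(x,j))-Pf(x)\big],\qquad \mathcal E_D(f):=\sum_xu_D(x)\sum_{y\sim x}[f(y)-f(x)]^2 .$$
Thus $\mathcal E_D$ is the Dirichlet energy for the conductances $u_D(x)+u_D(y)$. Adding up the effects of all firings gives
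$$(f,\eta_D-\sigma)=(u_D,\Delta f)+M_D(f).\tag{2.1}$$
If $f$ vanishes off $D$, this reads
$$-(u_D,\Delta f)=(f,\sigma+B_D)+M_D(f).\tag{2.2}$$
The noise $M_D(f)$ is the final value of a martingale, of a kind familiar from internal aggregation [9].

LEMMA 2.1. *For every bounded $f$ and every $a>0$,*
$$\mathbf P\big[|M_D(f)|>a(1+\mathcal E_D(f))^{3/4}\big]\le7/a^2 .$$
*For $q\ge1$, we have $\|M_D(f)\|_{L^{2q}}^2\le C_q\,d\,\|\mathcal E_D(f)\|_{L^q}$.*

PROOF. Reveal $\sigma$, and then reveal each instruction when it is used. The partial sums of $M_D(f)$ form a martingale. A firing of $x$ contributes an increment whose conditional variance is at most $\deg(x)^{-1}\sum_{y\sim x}[f(y)-f(x)]^2$. These bounds are predictable and add up to $\mathcal E_D(f)$. Stopping just before their sum exceeds $b$, we obtain
$$\mathbf P[|M_D(f)|>t,\ \mathcal E_D(f)\le b]\le b/t^2.$$
Apply this on each event $2^k\le1+\mathcal E_D(f)<2^{k+1}$. The first claim follows because $\sum_{k\ge0}2^{k+1}2^{-3k/2}<7$.

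The sum of the squared increments is at most $d\,\mathcal E_D(f)$. The second claim is therefore Burkholder's inequality [4], which bounds the $L^{2q}$ norm of a martingale by a constant times that of its square function. □

In Lemmas 2.2–2.6, we assume that $\sigma(x)$ has mean $0$ and finite positive variance.

For $o\in D$, let the *voltage* $v_D(x)$ be the probability that simple random walk from $x$ visits $o$ before leaving $D$, with $v_D=0$ off $D$. On $D$ we have $-\Delta v_D=\kappa_D\mathbf 1_o$, where $0\le\kappa_D\le\deg(o)$. Put $s_D:=(v_D,v_D)^{1/2}\ge1$. As $D\uparrow\mathsf V$, the function $v_D$ increases to the probability $v$ of ever visiting $o$, and $s_D$ increases to $s(o):=(v,v)^{1/2}\le\infty$.

LEMMA 2.2. *For all $K,\varepsilon>0$, there is a constant $C$, independent of $o$ and $D$, such that outside an event of probability $\varepsilon$, the inequality $U(o)\le K$ implies*
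$$\mathcal E_D(v_D)\le Cs_D\qquad\text{and}\qquad(v_D,\sigma+B_D)\le Cs_D^{3/4}.$$

PROOF. Write $\mathcal E:=\mathcal E_D(v_D)$. Since
$$\Delta(v_D^2)(x)=2v_D(x)\Delta v_D(x)+\sum_{y\sim x}[v_D(y)-v_D(x)]^2,$$
equation (2.2) with $f=v_D^2$ gives
$$\mathcal E=2\kappa_Du_D(o)-(v_D^2,\sigma+B_D)-M_D(v_D^2)\le2U(o)+|(v_D^2,\sigma)|+|M_D(v_D^2)|.$$
Because $0\le v_D\le1$, we have $(v_D^2,v_D^2)\le s_D^2$ and $\mathcal E_D(v_D^2)\le4\mathcal E$. By Chebyshev's inequality and Lemma 2.1, there is an $a$, depending only on $\varepsilon$ and the variance of $\sigma(x)$, such that with probability at least $1-\varepsilon$,
$$|(v_D^2,\sigma)|\le as_D,\qquad|M_D(v_D^2)|\le a(1+4\mathcal E)^{3/4},\qquad|M_D(v_D)|\le a(1+\mathcal E)^{3/4}.$$
If also $U(o)\le K$, then $\mathcal E\le2K+as_D+a(1+4\mathcal E)^{3/4}$, which yields the first bound. The second follows from it, since (2.2) with $f=v_D$ gives
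$$(v_D,\sigma+B_D)=\kappa_Du_D(o)-M_D(v_D)\le K+a(1+\mathcal E)^{3/4}.\qquad\square$$

LEMMA 2.3. *If $s(o)=\infty$, then $U(o)=\infty$ a.s. Moreover, for every $K$ there is an $s_0<\infty$ such that every vertex $x$ with $\mathbf P[U(x)\le K]>2/3$ satisfies $s(x)\le s_0$.*

PROOF. The weights $v_D(x)/s_D$ are at most $1/s_D$, and their squares add up to $1$. By Lindeberg's theorem, $(v_D,\sigma)/s_D$ converges in law to a nondegenerate centered normal variable along any sequence of pairs $(o,D)$ with $s_D\to\infty$. Hence, for any fixed $C$, the probability of
$$A_D:=\{(v_D,\sigma)>Cs_D^{3/4}\}$$
tends to $1/2$ along such a sequence. Since $B_D\ge0$, taking $C$ from Lemma 2.2 gives
$$\mathbf P[A_D,\ U(o)\le K]\le\varepsilon.\tag{2.3}$$
With $\varepsilon=1/10$, we get $\mathbf P[U(o)\le K]<2/3$ whenever $s_D$ is large enough, uniformly in $o$. This proves the second claim.

Now fix $o$ with $s(o)=\infty$ and let $D\uparrow\mathsf V$. Any finite set of terms of $(v_D,\sigma)/s_D$ tends to $0$. Thus $\mathbf P[A_D\cap A]\to\mathbf P[A]/2$ for every event $A$ that depends on finitely many coordinates of $(\sigma,\xi)$, and by approximation for every event $A$. So (2.3) gives $\mathbf P[U(o)\le K]\le2\varepsilon$ for all $K$ and $\varepsilon$. □

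This settles the critical case on all recurrent graphs and on many transient ones. When $s(o)<\infty$, the fluctuations of $\sigma$ are too small to give a contradiction, and we must use the term $B_D$ that was just discarded. We first record two general properties of $U$.

LEMMA 2.4. *For all $K,r,\varepsilon>0$, there is an $L$ such that for every $x$,*
$$\mathbf P\Big[U(x)\le K,\ \sum_{\operatorname{dist}(x,y)\le r}U(y)>L\Big]\le\varepsilon.\tag{2.4}$$
*If $G$ is transient, then $\mathbf P[U(o)<\infty]\in\{0,1\}$.*

PROOF. Let $y\sim x$, and suppose that $U(x)\le K$, $\sigma(x)\ge-K'$ and $U(y)>L$. Since $I_U(x)\le U(x)-\sigma(x)$, at most $K+K'$ of the first $L$ instructions at $y$ point to $x$. Each does so independently with probability at least $1/d$. Choosing first $K'$ and then $L$ large makes $\mathbf P[U(x)\le K,\ U(y)>L]$ as small as we wish, uniformly in $x$ and $y$. Iteration and a union bound give (2.4). In particular, a.s. $U$ is finite everywhere or nowhere.

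Write $U^f$ and $U_D^f$ for the counts obtained from $\sigma+f$. Let $T$ be the event that $U^f$ is finite everywhere for every finitely supported $f:\mathsf V\to\{0,1,\dots\}$. By monotonicity, changing one value of $\sigma$ does not affect $T$. Neither does changing one instruction, since redirecting it to $y$ increases $\Phi$ by no more than adding a car at $y$ does. Kolmogorov's law therefore gives $\mathbf P[T]\in\{0,1\}$.

To compute $U_D^f$, we may first perform the firings counted by $U_D$ and then move the remaining cars one at a time. At most $f(y)$ of these start from $y\in D$. If $G$ is transient, it follows that $\mathbf E[U_D^f(x)-U_D(x)]$ is bounded in $D$. By Fatou's lemma, $U^f(x)$ is a.s. finite when $U(x)$ is. Thus $T$ agrees with $\{U(o)<\infty\}$ up to a null set. □

Next we show that light traffic leaves a free spot nearby.

LEMMA 2.5. *For every $K$, there are $r<\infty$ and $\delta>0$ with the following property. If $\mathbf P[U(x)\le K]>2/3$, then some $z$ within distance $r$ of $x$ satisfies $\mathbf P[B(z)\ge1]\ge\delta$.*

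PROOF. Take $s_0$ from Lemma 2.3, and put $r:=\lceil4s_0^2\rceil$ and $\gamma:=d^{-2r-1}/2$. We first find $z$ within distance $r$ of $x$ such that simple random walk from any neighbor of $z$ avoids $z$ forever with probability at least $\gamma$.

Since $s(x)\le s_0$, there are at most $r$ vertices from which the walk visits $x$ with probability at least $1/2$. Suppose that $y$ lies in a component of $G-x$ with more than $r$ vertices. A path of length at most $r$ in that component leads from $y$ to a vertex outside this exceptional set. Hence the walk from $y$ avoids $x$ with probability at least $d^{-r}/2$. If all components of $G-x$ have more than $r$ vertices, take $z:=x$.

Otherwise, choose a component with at most $r$ vertices, and let $z$ be a vertex of it farthest from $x$. From any neighbor of $z$, a shortest path to $x$ avoids $z$ and has length at most $r$. With probability at least $\gamma$, the walk follows this path, steps into an infinite component of $G-x$ and never returns to $x$. So $z$ has the required property.

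Let $N$ be the set of neighbors of $z$. By (2.4), there is an $L$, independent of $x$, such that $\sum_{y\in N}U(y)\le L$ with probability at least $1/2$. Given a finite $D\supseteq N\cup\{z\}$, first fire only the vertices of $D':=D\setminus(N\cup\{z\})$, for as long as possible. No car reaches $z$ during this stage. The number of cars then waiting in $N$ is
$$R:=\sum_{y\in N}\Phi U_{D'}(y)\le\sum_{y\in N}U(y),$$
and $R$ is independent of $\sigma(z)$. Therefore
$$\mathbf P[R\le L,\ \sigma(z)<0]\ge\mathbf P[\sigma(z)<0]/2>0.$$

On this event, finish the procedure in $D$ by moving the $R$ waiting cars one at a time. They use fresh instructions, so each avoids $z$ with conditional probability at least $\gamma$. Thus
$$\mathbf P[B_D(z)\ge1]\ge\gamma^L\,\mathbf P[\sigma(z)<0]/2=:\delta .$$
These events decrease to $\{B(z)\ge1\}$ as $D\uparrow\mathsf V$. □

The level sets of the voltage supply many vertices to which Lemma 2.5 applies.

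LEMMA 2.6. *Suppose that $s(o)<\infty$ and that $U(o)<\infty$ a.s. Then $(v,B)<\infty$ a.s. Furthermore, for some $K$, the set*
$$\Lambda:=\{x;\ \mathbf P[U(x)\le K]>2/3\}$$
*satisfies $\sum_{x\in\Lambda}v(x)=\infty$.*

PROOF. The variables $(v_D,\sigma)$ are bounded in $L^2$. By Lemma 2.2, the families $\mathcal E_D(v_D)$ and $(v_D,B_D)$ are therefore tight. Since $(v_D,B_D)\ge(v_D,B)\uparrow(v,B)$, the first claim follows.

For $0<t<1$, put $f:=(v_D-t)^+$ and $\nu_{D,t}:=-\Delta(v_D\wedge t)$. The function $v_D\wedge t$ is superharmonic on $D$, so on $D$ we have
$$0\le\nu_{D,t}=\kappa_D\mathbf 1_o+\Delta f.$$
By (2.2) and the inequality $(f,B_D)\ge0$,
$$(u_D,\nu_{D,t})\le U(o)+|(f,\sigma)|+|M_D(f)|.$$
Now $(f,f)\le s(o)^2$ and $\mathcal E_D(f)\le\mathcal E_D(v_D)$. By Chebyshev's inequality and Lemma 2.1, the right-hand side is tight, uniformly in $D$ and $t$. Choose $K_0$ so that it exceeds $K_0$ with probability at most $1/10$. Letting $D\uparrow\mathsf V$ and using Fatou's lemma, we obtain
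$$\mathbf P[(u,\nu_t)>K_0]\le1/10,\qquad\text{where }\nu_t:=-\Delta(v\wedge t)\ge0.\tag{2.5}$$

Since $v$ is square summable, $G$ is transient and $\kappa:=-\Delta v(o)>0$. For the same reason, $(v-t)^+$ has finite support. Hence $\nu_t=\kappa\mathbf 1_o+\Delta(v-t)^+$ has total mass $\kappa$ for every $t$.

Put $K:=10dK_0/\kappa$. When $(u,\nu_t)\le K_0$, the set $\{U>K\}$ has $\nu_t$-mass at most $\kappa/10$. So (2.5) gives
$$\sum_x\nu_t(x)\,\mathbf P[U(x)>K]\le\kappa/5 .$$
Thus the complement of $\Lambda$ has $\nu_t$-mass at most $3\kappa/5$. Because $\nu_t(x)\le d\,(v(x)\wedge t)$, we conclude that
$$\sum_{x\in\Lambda}(v(x)\wedge t)\ge\frac{2\kappa}{5d}\qquad\text{for all }t\in(0,1).$$
If $v$ were summable over $\Lambda$, the left-hand side would tend to $0$ with $t$. □

PROOF OF THEOREM 2.1(i). If the mean of $\sigma(x)$ is positive, subtract independent Poisson variables with that mean. This can only decrease $U$, so we may assume that the mean is $0$ and the variance is finite and positive.

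Fix $o$, and suppose that $\mathbf P[U(o)<\infty]>0$. Lemma 2.3 gives $s(o)<\infty$. Then $G$ is transient, and Lemma 2.4 gives $U(o)<\infty$ a.s. Take $K$ and $\Lambda$ from Lemma 2.6, and $r$ and $\delta$ from Lemma 2.5. Every $x\in\Lambda$ is within distance $r$ of some $z$ in
$$\Lambda':=\{z;\ \mathbf P[B(z)\ge1]\ge\delta\}.$$
For such a pair, $v(z)\ge d^{-r}v(x)$, and each $z$ serves a bounded number of vertices $x$. Hence $\sum_{z\in\Lambda'}v(z)=\infty$.

Let $A\subset\Lambda'$ be finite and nonempty, and write $v(A):=\sum_{z\in A}v(z)$. The variable $\sum_{z\in A}v(z)\mathbf 1_{\{B(z)\ge1\}}$ is at most $v(A)$ and has mean at least $\delta v(A)$. Therefore
$$\mathbf P[(v,B)\ge\delta v(A)/2]\ge\delta/2.$$
Letting $A\uparrow\Lambda'$, we find that $(v,B)=\infty$ with positive probability. This contradicts Lemma 2.6. □

It remains to show that the density cannot be lowered.

PROOF OF THEOREM 2.1(ii). Truncating $\sigma$ from below can only increase $U$. We may thus assume that $|\sigma(x)|$ has all moments and that $\mathbf E[\sigma(x)]=-m<0$. It suffices to treat $q>8$. Fix a finite set $D$ and put
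$$\Theta:=\max_x\|u_D(x)\|_{L^q}.$$
This is finite because the exit time of a walk from $D$ has an exponential tail. We shall bound $\Theta$ independently of $D$. Below, $C$ denotes constants that depend only on $q$, $d$ and the law of $\sigma(x)$.

The matrix $Q:=\mathrm{Id}+\Delta/d$ is symmetric and stochastic. For $\lambda=2^{-k}$, $k\ge0$, define
$$h_{k,y}:=(\lambda-\Delta)^{-1}\mathbf 1_y=\sum_{n\ge0}d^n(\lambda+d)^{-n-1}Q^n\mathbf 1_y .$$
The function $h=h_{k,y}$ is nonnegative and summable. It satisfies $\lambda(h,h)+\mathcal D(h)=h(y)$, where $\mathcal D(h):=\sum_{\{x,x'\}\in\mathsf E}[h(x)-h(x')]^2$. Summing the increments of $h^2$ along an infinite simple path from $y$ and applying the Cauchy–Schwarz inequality, we get
$$h(y)^2\le2\sqrt{(h,h)\mathcal D(h)}\le\lambda^{-1/2}h(y).$$
Consequently,
$$(h_{k,y},h_{k,y})\le2^{3k/2}\qquad\text{and}\qquad\mathcal D(h_{k,y})\le2^{k/2}.\tag{2.6}$$

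Put $\zeta(y):=\sigma(y)+m+M_D(\mathbf 1_y)$ and
$$Z_k(y):=(h_{k,y},\zeta)=(h_{k,y},\sigma+m)+M_D(h_{k,y}),$$
so that $\zeta=2^{-k}Z_k-\Delta Z_k$. Burkholder's inequality and (2.6) give
$$\|(h_{k,y},\sigma+m)\|_{L^{5q}}\le C2^{3k/4}.$$
Minkowski's inequality gives $\|\mathcal E_D(h)\|_{L^q}\le2\Theta\,\mathcal D(h)$, so by Lemma 2.1 and (2.6),
$$\|M_D(h_{k,y})\|_{L^{2q}}\le C\Theta^{1/2}2^{k/4}.$$
For real $a,a'$ and $b>0$, we have $(|a+a'|-2b)^+\le|a|^5b^{-4}+|a'|^{3/2}b^{-1/2}$. With $c:=m/(6d)$, it follows that for all $k$ and $y$,
$$\big\|(|Z_k(y)|-c2^k)^+\big\|_{L^q}\le C(1+\Theta^{3/4})\,2^{-k/8}.\tag{2.7}$$

Let $\langle X_n\rangle$ be a Markov chain with transition matrix $Q$, started at $x$ and independent of $(\sigma,\xi)$. Write $\mathbf E_x$ for expectation over this chain alone. Let $\tau$ be the first time that $u_D(X_n)=0$, which is at most the exit time from $D$. Where $u_D>0$, we have $\eta_D=0$, so (2.1) gives $-\Delta u_D=\zeta-m$ there. By optional stopping,
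$$d\,u_D(x)=\mathbf E_x\sum_{n<\tau}\big[\zeta(X_n)-m\big].$$

Divide time into the blocks $2^k-1\le n<2^{k+1}-1$, and put $Y_k:=\max_{n<2^{k+1}}|Z_k(X_n)|$. On block $k$, substitute $\zeta=2^{-k}Z_k-\Delta Z_k$. The first term contributes at most $\mathbf E_x[Y_k;\tau\ge2^k]$. By optional stopping again, the second contributes
$$d\,\mathbf E_x\big[Z_k(X_{\tau\wedge(2^k-1)})-Z_k(X_{\tau\wedge(2^{k+1}-1)})\big]\le2d\,\mathbf E_x[Y_k;\tau\ge2^k].$$
Since $\tau\ge\sum_k2^{k-1}\mathbf 1_{\{\tau\ge2^k\}}$, we arrive at
$$u_D(x)\le3\sum_{k\ge0}\mathbf E_x\big[(Y_k-c2^k)^+\big].$$

This bound no longer involves $\tau$. As $Y_k$ is a maximum of $2^{k+1}$ terms and the chain is independent of $Z_k$, Jensen's inequality and (2.7) yield
$$\Theta\le C(1+\Theta^{3/4})\sum_{k\ge0}2^{(k+1)/q}\,2^{-k/8}.$$
The series converges because $q>8$. Hence $\Theta$ is bounded independently of $D$, and monotone convergence as $D\uparrow\mathsf V$ finishes the proof. □
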